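\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSig}{\mathrm{P\Sigma L}_3(4)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{Three conjugates of a soluble subgroup of a sporadic group}
\author{Claude}
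\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group with sporadic socle and let $H$ be a soluble subgroup. A theorem of Burness states that $H \cap H^x \cap H^y = 1$ for some $x,y \in G$. We give a short proof. Like the original, it starts from the known base sizes of the primitive actions of $G$, but it needs no further machine computation. The method is to work inside a well-chosen intersection of three conjugates of a maximal overgroup of $H$. For example, the Baby Monster reduces in a few lines to $\Fi_{22}{:}2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $H$ be a core-free subgroup. The \emph{base size} $b(G,H)$ is the least number of points of $G/H$ with trivial pointwise stabiliser. Equivalently, it is the least number of conjugates of $H$ with trivial intersection.

Suppose $G$ is almost simple with sporadic socle. For $H$ maximal, these base sizes were studied by Burness, O'Brien and Wilson \cite{BOW} as part of the proof of Cameron's base size conjecture, and they can be as large as $7$. Burness \cite[Theorem 1]{Bur} later obtained a much smaller bound for soluble subgroups, with no maximality assumption. Our purpose is to give a simpler proof of his theorem.

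\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple group with sporadic socle and let $H$ be a soluble subgroup of $G$. Then $b(G,H) \leqs 3$.
\end{theorem}

\begin{remk}
We comment on the statement and on what the proof assumes.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] The bound is sharp. If $G = \M_{11}$ and $H = 3^2{:}SD_{16}$, then $|H|^2 > |G|$, so any two conjugates of $H$ meet nontrivially.
\item[(b)] We use the main theorem of \cite{BOW}, which is computer-assisted and is also the starting point in \cite{Bur}. We also use standard structural facts on the sporadic groups, each stated where it is needed. The rest is done by hand, and no result of \cite{Bur} is assumed.
\item[(c)] In \cite[Theorem 2]{Bur}, Burness also decides, for each $G$ other than the Baby Monster, whether the largest value of $b(G,H)$ is $2$ or $3$. We do not reprove that refinement.
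\end{itemize}
\end{remk}

The theorem was motivated by Vdovin's conjecture that $b(G,H) \leqs 5$ whenever $H$ is soluble and $G$ has trivial soluble radical. Vdovin \cite{Vdovin} reduced this to almost simple groups, and a recent preprint of Yang, Yang and Zhong \cite{YYZ} gives a proof in general. For sporadic socles they use a theorem of Anagnostopoulou-Merkouri and Burness \cite{AB}, which extends Theorem \ref{t:main} to triples of possibly non-conjugate soluble subgroups.

The proof in \cite{AB} is entirely computational. The proof in \cite{Bur} descends through subgroup lattices by computer, except for the two largest groups. For the Baby Monster $\mathbb{B}$ it estimates fixed point ratios for the maximal subgroups of $2.{}^2E_6(2){:}2$, using character tables and Green functions.

We do not descend through the subgroup lattice. Instead we place $H$ in a maximal subgroup $M$ and choose three conjugates $M_1,M_2,M_3$ whose intersection $K$ is easy to describe. A conjugate of $H$ can be moved freely inside each $M_i$, and the intersection of the three stays inside $K$. Usually $K$ is very small, or it is centralised by the conjugating elements and induction applies. For instance, if $G = \mathbb{B}$ then we use the subgroup $S_3 \times \Fi_{22}{:}2$ and take $K = \Fi_{22}{:}2$. Section \ref{s:prel} sets up this method and Section \ref{s:proof} applies it. Only one case, in $\Fi_{22}$, needs a different argument.

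\begin{remk}
The closest earlier idea we know is \cite[Proposition 2.1]{YYZ}, where the problem for five subgroups is passed to an intersection of overgroups. Opposite parabolic subgroups are used in \cite[Proposition 5.3]{YYZ} much as in our Lemma \ref{l:c}. Lemma \ref{l:chain} adapts the chain argument in \cite[Remark 1(b)]{AB}. Lemma \ref{l:count} is the counting method of Liebeck and Shalev \cite{LS}, in the form for triples given in \cite{AB}.
\end{remk}

Our notation follows the \textsc{Atlas} \cite{Atlas}, except that we write $\Sp$ and $\Omega$ for symplectic and orthogonal groups. The socle of $G$ is $G_0$. If $X$ has trivial soluble radical, then $s(X)$ is the maximum of $b(X,A)$ over the soluble subgroups $A$ of $X$. Maximal subgroups and centraliser orders are taken from \cite{Atlas}. General references are \cite{BvM,PS} for actions of small rank, \cite[Chapters 10 and 11]{CS} for the Mathieu groups and the Leech lattice, and \cite{Asch} for the Fischer groups.

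\section{Preliminaries}\label{s:prel}

\subsection{Primitive actions}

We need the following consequence of \cite[Theorem 1 and Tables 1, 2]{BOW}. We do not claim that every listed pair has base size at least $4$.

\begin{thm}\label{t:bow}
Let $G$ be almost simple with sporadic socle $G_0$ and let $M$ be a core-free maximal subgroup with $b(G,M) \geqs 4$. Then either $M$ is almost simple with sporadic socle, or $(G_0, M \cap G_0)$ appears in Table \ref{tab:cases}.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{cl} \hline
\mbox{Case} & (G_0,\, M \cap G_0) \\ \hline
{\rm (a)} & (\mathbb{B},\, 2.{}^2E_6(2){:}2),\; (\Fi_{24}',\, \Fi_{23}),\; (\Fi_{23},\, 2.\Fi_{22}),\; (\Co_1,\, 3.\Suz{:}2) \\
{\rm (b)} & (\Fi_{22},\, 2^{10}{:}\M_{22}),\; (\Fi_{22},\, \Omega_7(3)),\; (\Fi_{23},\, {\rm P}\Omega_8^+(3){:}S_3) \\
{\rm (c)} & (\J_2,\, \U_3(3)),\; (\He,\, \Sp_4(4){:}2),\; (\Ru,\, {}^2F_4(2)),\; (\McL,\, \U_4(3)), \\
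 & (\Suz,\, G_2(4)),\; (\Co_2,\, \U_6(2){:}2) \\
{\rm (d)} & (\M_{11},\, \M_{10}),\; (\M_{11},\, \LL_2(11)),\; (\M_{12},\, \M_{10}{:}2),\; (\HS,\, \U_3(5){:}2), \\
 & (\M_{22},\, \LL_3(4)),\; (\M_{23},\, \LL_3(4){:}2),\; (\Co_2,\, 2^{10}{:}\M_{22}{:}2), \\
 & (\M_{22},\, 2^4{:}A_6),\; (\M_{23},\, 2^4{:}A_7),\; (\M_{24},\, 2^4{:}A_8) \\
{\rm (e)} & (\Suz,\, 3.\U_4(3){:}2),\; (\HS,\, S_8),\; (\Fi_{22},\, \Omega_8^+(2){:}S_3),\; (\Co_2,\, 2^{1+8}{:}\Sp_6(2)) \\
{\rm (f)} & (\Fi_{22},\, 2.\U_6(2)) \\ \hline
\end{array}
\]
\caption{The cases to be considered}
\label{tab:cases}
\end{table}

\subsection{Three-point stabilisers}\label{ss:three}

Let $G$ be any finite group, let $H \leqs M \leqs G$ with $H$ soluble, and let $R$ be the soluble radical of $M$. Given $g_1,g_2,g_3 \in G$, not necessarily distinct, put
\[
M_i = M^{g_i}, \quad R_i = R^{g_i}, \quad H_i = H^{g_i}, \quad K = M_1 \cap M_2 \cap M_3.
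\]
We may replace each $H_i$ by any $M_i$-conjugate, and we always have $H_1 \cap H_2 \cap H_3 \leqs K$.

\begin{lem}\label{l:cent}
Suppose $t,u \in G$ centralise $K = M \cap M^t \cap M^u$. Then $b(G,H) \leqs 3$ if either
\begin{itemize}
\item[{\rm (i)}] $K$ has trivial soluble radical and $s(K) \leqs 3$; or
\item[{\rm (ii)}] $K \cap R = 1$ and $s(M/R) \leqs 3$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a,b \in M$. Since $t$ centralises $K$, we have $K \cap H^{at} = (K \cap H^a)^t = K \cap H^a$, and similarly $K \cap H^{bu} = K \cap H^b$. Hence
\[
H \cap H^{at} \cap H^{bu} = K \cap H \cap H^a \cap H^b.
\]
In (i), the right-hand side is trivial for suitable $a,b \in K$. In (ii), we can choose $a,b \in M$ with $H \cap H^a \cap H^b \leqs R$, and again it is trivial.
\end{proof}

Let $K^*$ be the subgroup generated by the elements of prime order in $K$. We call $K$ \emph{short} if $|K^*|$ is a product of at most three primes, counted with multiplicity.

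\begin{lem}\label{l:chain}
If $K$ is short and $K \cap R_i = 1$ for each $i$, then $b(G,H) \leqs 3$.
\end{lem}

\begin{proof}
The core of $H_i$ in $M_i$ lies in $R_i$, so no nontrivial subgroup of $K$ lies in every $M_i$-conjugate of $H_i$. We can therefore choose $H_1,H_2,H_3$ in turn so that each inclusion in
\[
K^* \geqs K^* \cap H_1 \geqs K^* \cap H_1 \cap H_2 \geqs K^* \cap H_1 \cap H_2 \cap H_3
\]
is proper, unless the larger term is already trivial. The last term is then trivial, so $H_1 \cap H_2 \cap H_3$ has no element of prime order.
\end{proof}

\subsection{Some small groups}

For a set $C$ of subgroups, let $n_C(A)$ be the number of members of $C$ contained in $A$.

\begin{lem}\label{l:count}
Let $X_0,A_1,A_2,A_3$ be subgroups of a finite group $X$ and put
\[
Q = \sum_C \frac{n_C(A_1)\,n_C(A_2)\,n_C(A_3)}{|C|^2},
\]
where $C$ runs over the $X_0$-classes of subgroups of prime order in $X$. If $Q<1$, then $A_1^{x_1} \cap A_2^{x_2} \cap A_3^{x_3} = 1$ for some $x_i \in X_0$.
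\end{lem}

\begin{proof}
Choose the $x_i$ independently and uniformly. A given member of $C$ lies in $A_i^{x_i}$ with probability $n_C(A_i)/|C|$. So $Q$ is the expected number of subgroups of prime order in the intersection.
\end{proof}

\begin{lem}\label{l:small}
Let $X$ be the alternating group of degree $5$ or $6$, or one of $\M_{10}$, $\LL_3(4)$, $\PSig$. Then any three soluble subgroups of $X$ have conjugates with trivial intersection. In particular, in the setting of Section \ref{ss:three} we have $b(G,H) \leqs 3$ whenever $K \cong X$.
\end{lem}

\begin{proof}
The last assertion follows by applying the first to the subgroups $H_i \cap K$. For the first, we use Lemma \ref{l:count}.

In $A_5$ there are $15$, $10$ and $6$ subgroups of order $2$, $3$ and $5$, and we may assume that each of our subgroups is $A_4$, $S_3$ or $D_{10}$. If one is $D_{10}$, then $Q \leqs 5^3/15^2 + 1/6^2 < 1$. Otherwise $Q \leqs 3^3/15^2 + 4^3/10^2 < 1$.

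A soluble subgroup of $A_6$ lies in $S_4$, $3^2{:}4$ or $D_{10}$, so $Q \leqs 9^3/45^2 + 4^3/20^2 + 1/36^2 < 1$. This also covers $\M_{10}$, whose elements of prime order all lie in $A_6$.

We treat the last two groups together by taking $X = \PSig$ and $X_0 = \LL_3(4)$. Let $A \leqs X$ be soluble. If $A \cap X_0 = 1$, then $|A| \leqs 2$ and $A$ fixes a point of the projective plane. Otherwise $A \cap X_0$ contains a minimal normal subgroup $P$ of $A$, which is a $p$-group.

If $p \in \{2,5\}$, then $A$ fixes a point or a line. So $A \leqs 2^4{:}S_5$, where $S_5 = {\rm \Sigma L}_2(4)$ acts naturally, and the image of $A$ in $S_5$ lies in $S_4$, $2 \times S_3$ or $5{:}4$. If $p=3$, then $A$ normalises $C_{X_0}(P) = 3^2$, so $A \leqs 3^2{:}SD_{16}$. If $p=7$, then $A \leqs 2 \times 7{:}3$. We may therefore assume that each of our three subgroups appears in the following table, which gives the numbers $n_C(A)$.
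\[
\begin{array}{lccccc} \hline
\mbox{Order} & 2 \mbox{ (in $X_0$)} & 2 \mbox{ (not in $X_0$)} & 3 & 5 & 7 \\
|C| & 315 & 120 & 1120 & 2016 & 960 \\ \hline
2^4{:}S_4 & 27 & 24 & 64 & 0 & 0 \\
2^4{:}(2 \times S_3) & 27 & 16 & 16 & 0 & 0 \\
2^4{:}(5{:}4) & 35 & 0 & 0 & 16 & 0 \\
3^2{:}SD_{16} & 9 & 12 & 4 & 0 & 0 \\
2 \times 7{:}3 & 0 & 1 & 7 & 0 & 1 \\ \hline
\end{array}
\]
For the first three rows, note that each involution of $S_5$ lifts to $4$ involutions, and each subgroup of order $3$ or $5$ lifts to $16$ subgroups of that order.

If one subgroup is $2^4{:}(5{:}4)$, then $Q \leqs 35^3/315^2 + 16^3/2016^2 < 1$. If none is, and they are not all $2^4{:}S_4$, then
\[
Q \leqs \frac{27^3}{315^2} + \frac{24^2 \cdot 16}{120^2} + \frac{64^2 \cdot 16}{1120^2} + \frac{1}{960^2} < 0.9.
\]
Finally, $2^4{:}S_4$ is a flag stabiliser and $X_0$ is flag-transitive. Take the coordinate points $\la e_1\ra$, $\la e_2\ra$, $\la e_3\ra$ with the respective lines $y=z$, $z=x$, $x=\omega y$, where $\omega \in \mathbb{F}_4 \setminus \mathbb{F}_2$. A nontrivial collineation fixing the three points and the first two lines also fixes $\la e_1+e_2+e_3\ra$. It is therefore the field automorphism, and this moves the third line.
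\end{proof}

\begin{lem}\label{l:sym}
We have $s(S_7) \leqs 3$ and $s(S_9) \leqs 3$.
\end{lem}

\begin{proof}
Let $A \leqs S_n$ be soluble, where $n \in \{7,9\}$. First suppose $A$ stabilises a $k$-set, with $(n,k)$ as below. Then Lemma \ref{l:chain} applies with $M = S_k \times S_{n-k}$, using the stated three sets.
\[
\begin{array}{lcccc} \hline
(n,k) & (7,2) & (7,3) & (9,3) & (9,4) \\ \hline
\mbox{Sets} & 12,\, 23,\, 34 & 124,\, 135,\, 236 & 124,\, 135,\, 236 & 1247,\, 1357,\, 2367 \\
K & {\rm Sym}\{5,6,7\} & 1 & {\rm Sym}\{7,8,9\} & {\rm Sym}\{8,9\} \\ \hline
\end{array}
\]
Otherwise $A$ has an orbit $\Delta$ of length at least $6$ (if $n=7$) or at least $7$ (if $n=9$).

If $A$ is imprimitive on $\Delta$, then it preserves a partition of one of the five shapes below. The partitions in each row have trivial common stabiliser.
\[
\begin{array}{lll}
1|23|45|67 & 12|34|56|7 & \\
1|23|45|67|89 & 12|34|56|78|9 & \\
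1|245|367 & 2|146|357 & 3|147|256 \\
1|2489|3567 & 2|1579|3468 & 3|1678|2459 \\
123|456|789 & 147|258|369 & 124|359|678
\end{array}
\]
Indeed, in the first two rows the stabiliser fixes $1,2,3,\ldots$ in turn. In the next two it fixes $1,2,3$ and hence every part, and the parts separate the points. In the last it acts on a $3 \times 3$ grid. It preserves $124$, the only part of the third partition with two points in a row and two in a column. So it fixes $1$, $2$ and $4$, and is trivial.

If $A$ is primitive on $\Delta$, then it acts there as an affine group, and we apply Lemma \ref{l:count} with $X_0 = S_n$. For $n=7$ we have $A \leqs 7{:}6$. This group has $15$ subgroups of prime order, all in classes of size at least $105$, so $Q \leqs 15^3/105^2 < 1$.

For $n=9$, the group $A$ lies in $7{:}6 \times 2$, ${\rm A\Gamma L}_1(8)$ or ${\rm AGL}_2(3)$, which have $23$, $43$ and $85$ subgroups of prime order. Apart from one transposition in the first group, these subgroups move at least six points and so lie in classes of size at least $945$. Thus $Q \leqs 85^3/945^2 + 1/36^2 < 1$.
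\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We use induction on $|G|$. We may assume that $H$ is maximal among the soluble subgroups of $G$. If $HG_0 < G$ then induction applies, so we may also assume $HG_0 = G$. Every maximal subgroup $M$ containing $H$ is then core-free.

If $b(G,M) \leqs 3$, there is nothing to prove. If $M$ is almost simple with sporadic socle, then $b(G,H) \leqs b(M,H) \leqs 3$ by induction. By Theorem \ref{t:bow}, it remains to treat the cases in Table \ref{tab:cases}. We keep the notation of Section \ref{ss:three}.

\subsection{Reduction to a smaller group}

\begin{lem}\label{l:a}
We have $b(G,H) \leqs 3$ in case {\rm (a)}.
\end{lem}

\begin{proof}
We may assume $G \ne \Fi_{24}'$, since there $M = \Fi_{23}$ is sporadic. Then $R$ has prime order, $M = N_G(R)$, and $R$ is a complement in a Frobenius subgroup $F$ of $G$, chosen as follows.
\begin{itemize}
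\item In $\mathbb{B}$, let $F$ be the first factor of a maximal subgroup $S_3 \times \Fi_{22}{:}2$.
\item In $\Fi_{23}$ and $\Fi_{24}$, let $F = S_3$ be generated by two non-commuting transpositions.
\item In $\Co_1$, let $F$ be the normal subgroup $A_4$ of a maximal subgroup $(A_4 \times G_2(4)){:}2$.
\end{itemize}
Let $t \ne 1$ lie in the Frobenius kernel. The group $K = M \cap M^t$ normalises $R$ and $R^t$, and hence $F = \la R,R^t\ra$. Since $t$ is the only element of the kernel conjugating $R$ to $R^t$, it is centralised by $K$. In particular, $K \cap R = 1$.

If $G = \mathbb{B}$, then $K = C_G(F) = \Fi_{22}{:}2$. Otherwise $M/R$ is $\Fi_{22}$, $\Fi_{23}$ or $\Suz{:}2$. In each case the result follows by induction from Lemma \ref{l:cent}, with $u=t$.
\end{proof}

\begin{lem}\label{l:b}
We have $b(G,H) \leqs 3$ in case {\rm (b)}.
\end{lem}

\begin{proof}
In the order of Table \ref{tab:cases}, $M$ has an orbit $\Delta$ of length $1024$, $3159$ or $28431$ on the transpositions of $G$ outside $M$. For $t \in \Delta$, the stabiliser $C_M(t)$ is respectively
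\[
\M_{22} \mbox{ (or $\M_{22}{:}2$ if $G = \Fi_{22}{:}2$)}, \qquad \Sp_6(2), \qquad \Omega_8^+(2){:}S_3.
\]
It is maximal in $M$, and $t$ does not normalise $M$. Hence $M \cap M^t = C_M(t)$. So for all $t,u \in \Delta$, the group $K = M \cap M^t \cap M^u = C_M(\la t,u\ra)$ is centralised by $t$ and $u$. In the first case we take $u=t$ and apply Lemma \ref{l:cent}(i) and induction.

In the other two cases, $M$ contains $351 = 63+288$ or $3240 = 360+2880$ transpositions. The two summands are the orbits of $C_M(t)$ on those that do and do not commute with $t$. The stabiliser of a point $d$ in the longer orbit is $S_7$ or $S_9$, respectively. (These are the Weyl groups of the subsystems $A_6 \subset E_7$ and $A_8 \subset E_8$, as one sees by reducing the root lattices modulo $3$.) Put $u = t^d \in \Delta$. Then $\la t,u\ra = \la t,d\ra$, so $K$ is $S_7$ or $S_9$. Now apply Lemmas \ref{l:cent}(i) and \ref{l:sym}.
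\end{proof}

\subsection{Small three-point stabilisers}

\begin{lem}\label{l:c}
We have $b(G,H) \leqs 3$ in case {\rm (c)}.
\end{lem}

\begin{proof}
First let $G = \Suz{:}2$, acting on its rank $3$ graph of valency $416$. An edge has stabiliser $\J_2{:}2 \times \la t\ra$, where the involution $t$ interchanges its ends. So $t$ centralises $K = M \cap M^t = \J_2{:}2$, and we apply Lemma \ref{l:cent}(i) and induction.

In the other cases $R=1$, and $M$ has an orbit of length $n$ on $G/M$ whose point stabiliser is a parabolic subgroup of $M$ (see Table \ref{tab:levi}). The opposite parabolic subgroup fixes another point of this orbit. So we can take $K$ to be their intersection, which is the corresponding Levi subgroup of $M$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{llrl} \hline
G & M & n & K \\ \hline
\J_2,\; \J_2{:}2 & G_2(2)',\; G_2(2) & 63 & 3,\; S_3 \\
\He,\; \He{:}2 & \Sp_4(4){:}2,\; \Sp_4(4){:}4 & 425 & 3^2{:}2,\; 3^2{:}4 \\
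\Ru & {}^2F_4(2) & 1755 & 5{:}4 \\
\McL,\; \McL{:}2 & \U_4(3),\; \U_4(3){:}2_3 & 112 & A_6,\; \M_{10} \\
\Co_2 & \U_6(2){:}2 & 891 & \PSig \\
\Suz & G_2(4) & 1365 & 3 \times A_5 \\ \hline
\end{array}
\]
\caption{Levi subgroups as three-point stabilisers}
\label{tab:levi}
\end{table}

In the first three rows $K$ is short and Lemma \ref{l:chain} applies. In the next two, Lemma \ref{l:small} applies. In the last, let $Z = Z(K)$ and choose $H_1$ so that $H_1 \cap Z = 1$, which is possible as $H_1$ is core-free in $M_1$. By Lemma \ref{l:small} for $K/Z$, we can conjugate the $H_i$ by elements of $K$ so that their intersection lies in $Z$. We still have $H_1 \cap Z = 1$, so the intersection is trivial.
\end{proof}

\begin{lem}\label{l:d}
We have $b(G,H) \leqs 3$ in case {\rm (d)}.
\end{lem}

\begin{proof}
We follow the three lines of case (d) in Table \ref{tab:cases}.

In the first line, $G$ is simple and $R=1$. The group $\M_{11}$ is $3$-transitive on $11$ and on $12$ points, with $|K| = 8$ and $6$. The group $\M_{12}$ is sharply $5$-transitive and $M$ is the stabiliser of a pair, so the pairs $12$, $23$, $45$ give $|K|=2$. For $\HS$ on $176$ points, a two-point stabiliser has order $1440$ and an orbit of length $72$, which gives $|K| = 20$. In each case Lemma \ref{l:chain} applies.

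For the second line we use Lemma \ref{l:small}. If $G_0$ is $\M_{22}$ or $\M_{23}$, then $M$ is $\LL_3(4)$ or $\PSig$ and we take $K=M$. If $G = \Co_2$, then $M$ has an orbit of length $22528 = 22 \cdot 2^{10}$ on $G/M$ with point stabiliser $\PSig$, and we take this for $K$.

In the third line, view $G$ as a subgroup of $\M_{24}$ containing $\LL_3(4)$, acting on ${\rm PG}(2,4) \cup \Gamma$ with $|\Gamma|=3$. Let $M_i$ be the stabiliser in $G$ of the octad $\ell_i \cup \Gamma$, where $\ell_1,\ell_2,\ell_3$ are non-concurrent lines. Then $K$ preserves $\Gamma$, so it lies in the stabiliser of the three lines in ${\rm P\Gamma L}_3(4)$, which has order $18$. The group $R_i = 2^4$ fixes its octad pointwise, so it lies in $\LL_3(4)$. Since $|K \cap \LL_3(4)| = 3$, we get $K \cap R_i = 1$ and Lemma \ref{l:chain} applies.
\end{proof}

\begin{lem}\label{l:e}
We have $b(G,H) \leqs 3$ in case {\rm (e)}.
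\end{lem}

\begin{proof}
In each case we verify the hypotheses of Lemma \ref{l:chain}.

If $G_0 = \Suz$, then $M = N_G(R)$ and $R$ is generated by a \texttt{3A} element. There is a subgroup $Y = A_6$ whose $3$-cycles are in \texttt{3A}, with $C_G(Y) = 3^2{:}4$ or $3^2{:}8$. Let $R_1,R_2,R_3$ be generated by $(1,2,3)$, $(3,4,5)$, $(5,6,1)$. These subgroups generate $Y$, and no nontrivial automorphism of $Y$ normalises all three. Hence $K = C_G(Y)$, so $|K^*| = 18$ and $K \cap R_i = 1$.

In the other three cases, put $\widehat{G} = {\rm Aut}(G_0)$. Then $M = C_G(d)$, where $d \in \widehat{G}$ is an involution in the class \texttt{2C} of $\HS{:}2$, \texttt{2D} of $\Fi_{22}{:}2$, or \texttt{2A} of $\Co_2$. The conjugates of $d$ form a single $G_0$-class. Also $\widehat{G}$ has a subgroup $L = E{:}\M_{22}{:}2$, with $E=1$ for $\HS$ and $E = 2^{10}$ otherwise.

The involutions in $\M_{22}{:}2 \setminus \M_{22}$ that fix one of the $22$ points form a single class $D$. We claim that $L$ contains a conjugate of $d$ with image in $D$.
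\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item In $\HS{:}2$, the class \texttt{2C} consists of the involutions fixing $30$ vertices of the Higman--Sims graph. An element of $D$ fixes $1+8+21 = 30$ vertices.
\item In $\Fi_{22}{:}2$, the outer involution $d$ centralises a transposition. This transposition lies in $891$ maximal sets of commuting transpositions, each of size $22$. As $891$ is odd, $d$ normalises one of these sets, and we take $L$ to be its stabiliser.
\item View $\Co_2$ as the stabiliser of $v = (4,4,0^{22})$ in the Leech lattice, with $L$ its monomial subgroup. Take an involution in $\M_{24}$ that interchanges the first two coordinates and fixes an octad pointwise, and compose it with the sign change on that octad. The result is an involution in $L$ with trace $-9$ on $v^{\perp}$, so it is in \texttt{2A}.
\end{itemize}

Now $\M_{22}{:}2 > \PSig > \la \varphi \ra \times \LL_3(2)$, where $\varphi$ is the field automorphism. Choose involutions $\tau_1,\tau_2,\tau_3$ generating $\LL_3(2)$, with $\tau_1\tau_2$ and $\tau_1\tau_3$ of order $3$. For example, take the transvections with centres $e_1$, $e_2$, $e_2+e_3$ and axes $y=0$, $x=0$, $x+y+z=0$, which generate an irreducible group of even order. Each $\varphi\tau_i$ is in $D$, so it is the image of a conjugate $d_i \in L$ of $d$.

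Put $M_i = C_G(d_i)$ and $Y = \la d_1,d_2,d_3\ra$, so $K = C_G(Y)$. Since $Y$ maps onto $\LL_3(2)$, it contains a non-central element $w$ of order $7$. Thus $K$ embeds in $C_{\widehat{G}}(w)/\la w\ra$, which has order $2$, $12$ or $8$ in the three cases. So $K$ is short.

For $\HS$ and $\Fi_{22}$ we have $R_i \leqs \la d_i\ra$, and $d_i \notin K$ because $\tau_i$ is not central. In $\Co_2$, a product of two \texttt{2A} involutions has order at most $4$, and if it has order $3$ then their centralisers meet in $\U_4(2){:}2$ (see \cite{BBHR,Wilson}). For $j=2,3$ the order of $d_1d_j$ is divisible by $3$, so $M_1 \cap M_j = \U_4(2){:}2$. This group has no nontrivial normal $2$-subgroup, so it meets $R_1$ and $R_j$ trivially. Hence $K \cap R_i = 1$ for all $i$.
\end{proof}

\subsection{The transposition centraliser in $\Fi_{22}$}

\begin{lem}\label{l:f}
We have $b(G,H) \leqs 3$ in case {\rm (f)}.
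\end{lem}

\begin{proof}
Here $M = C_G(d)$ for a transposition $d$. All other cases are settled, so we are done if $H$ lies in a maximal subgroup that is not a transposition centraliser.

As $H$ is a maximal soluble subgroup, it contains $d$ and has order greater than $4$. So $H/\la d\ra$ has a minimal normal subgroup $N/\la d\ra$ inside $(M \cap G_0)/\la d\ra = \U_6(2)$. This is a $p$-group for some prime $p$.

Suppose $p=2$. By the Borel--Tits theorem, $H$ stabilises a totally singular subspace of dimension $1$, $2$ or $3$ in the natural module. The singular points correspond to the $693$ other transpositions commuting with $d$. So, including $d$, the group $H$ normalises a set of $2$, $6$ or $22$ commuting transpositions, the set of size $6$ being a hexad. The stabiliser of this set is a maximal subgroup of $G$, which meets $G_0$ in
\[
(2 \times 2^{1+8}{:}\U_4(2)){:}2, \quad 2^{5+8}{:}(S_3 \times A_6) \quad \mbox{or} \quad 2^{10}{:}\M_{22}.
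\]
None of these is a transposition centraliser.

Now suppose $p$ is odd, so $N = \la d\ra \times P$ and $H \leqs N_G(P)$. If $p=11$, then $|H| \leqs |N_G(P)| \leqs 220$. Every class of subgroups of prime order in $G$ has size at least $3510$, and $220^3 < 3510^2$, so Lemma \ref{l:count} applies.

Finally, let $p \ne 2,11$ and suppose $N_G(P) \leqs C_G(e)$ for a transposition $e$. Then $P$ permutes the $2816 = 2^8 \cdot 11$ transpositions that do not commute with $e$, so it centralises one of them. That transposition lies in $N_G(P) \leqs C_G(e)$, a contradiction. So no maximal overgroup of $N_G(P)$ is a transposition centraliser.
\end{proof}

Lemmas \ref{l:a}--\ref{l:f} cover every case in Table \ref{tab:cases}, and Theorem \ref{t:main} follows.

\end{document}
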